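\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bk}{\mathbf{k}}

\title{Exact ground state energy and absence of clusters for fermions with a point--interacting impurity of equal mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ identical fermions coupled to one further particle by a zero--range interaction that binds a dimer.
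For equal masses, in two and in three dimensions, we prove that the ground state energy is exactly the dimer energy for every $N$.
There are thus no trimers or larger clusters below the dimer threshold, and we show that there are none at the threshold either.
In $d=3$ the impurity may also be lighter than the fermions, down to the mass ratio $5/7$.
The proof reduces the problem, uniformly in $N$, to the sign of a single explicit integral and uses no numerical computation.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

\subsubsection{Binding by a fixed and by a mobile center}

A point interaction located at a fixed position in $\R^2$ or $\R^3$ has at most one bound state.
By the Pauli principle it can therefore hold only one out of any number of identical fermions.

This counting argument is lost when the center is itself a quantum particle. Consider the formal Hamiltonian
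\begin{equation}\label{formal}
-\Delta_y-m\sum_{i=1}^N\Delta_{x_i}-g\sum_{i=1}^N\delta(x_i-y),\qquad x_i,y\in\R^d,
\end{equation}
acting on functions antisymmetric in $x_1,\dots,x_N$. Here $m>0$ is the mass of the impurity divided by the mass of a fermion.
We fix the interaction by requiring that one fermion and the impurity form a \emph{dimer} of energy $-b<0$.
A mobile impurity can pass from one fermion to another, and this exchange produces an attraction between the dimer and the remaining fermions in the odd partial waves.

For a light impurity the attraction wins. According to computations in the physics literature, in $d=3$ a trimer appears at $1/m\approx 8.17$ \cite{KM}, followed by a tetramer at $8.86$ and a pentamer at $9.67$ \cite{BP}.
In $d=2$ the trimer appears at $1/m\approx3.3$ \cite{PP}, and in $d=1$ as soon as $m<1$ \cite{KMS}.

The case $m=1$ describes spin--$\frac12$ fermions with one reversed spin, and is the standard model of the \emph{Fermi polaron} \cite{MZB}.
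Here one expects the dimer to be the only bound cluster. In $d=1$ this can be read off from McGuire's exact solution \cite{Mc}.
In higher dimensions there is no such solution. Nor does the absence of trimers decide the question, since many fermions might bind together although two do not.

\subsubsection{Brief description of main results}

We show that the expectation is correct. For $m\geq1$ in $d=2$, and for $m\geq5/7$ in $d=3$:
\begin{enumerate}
\item the ground state energy of \eqref{formal} equals $-b$ for \emph{every} $N$ (Theorem \ref{thm:energy});
\item for $N\geq2$ this energy is not attained, even after the center of mass is removed (Theorem \ref{thm:threshold}).
\end{enumerate}
Thus, at and below the dimer threshold, an impurity as light as the fermions binds just as a fixed center does.

\subsubsection{Background}

The quadratic form that gives a meaning to \eqref{formal} goes back to Dell'Antonio, Figari and Teta \cite{DFT}.
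In $d=3$, Correggi, Dell'Antonio, Finco, Michelangeli and Teta \cite{CDFMT} proved that it is bounded below if $m$ exceeds an $N$--dependent value, and unbounded below for $N\geq2$ and $m\lesssim0.0735$.
For $N=2$ and $d=3$, existence and absence of trimers in suitable ranges of $m$ were established by Becker, Michelangeli and Ottolini \cite{BMO}.

For general $N$, the best bounds on the ground state energy $e_N$ that we know of are the following.
In $d=3$, Moser and Seiringer \cite{MS} proved
\[
e_N\geq-\frac{b}{(1-\Lambda(m))^2}\qquad\text{whenever }\Lambda(m)<1,
\]
for a certain function $\Lambda>0$. They verified $\Lambda(m)<1$ analytically for $m\geq1.76$ and numerically for $m\geq0.36$. Their bound becomes sharp only as $m\to\infty$.
In $d=2$, Griesemer and Linden \cite{GL} obtained $e_N\geq-\gamma_m b$, with $\gamma_m>1$, for $m>1.225$.

Very recently, Goto \cite{Go} proved stability for $N+M$ fermions of equal mass by spin--reflection positivity, and found the exact energy in the balanced case $N=M$.
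For one impurity, the bounds of \cite{Go} read
\[
e_N\geq-\sqrt N\,b\quad(d=2),\qquad e_N\geq-\frac{2N}{N+1}\,b\quad(d=3).
\]
All of these bounds lie strictly below $-b$ when $N\geq2$, and so none of them excludes a cluster.

\subsection{Main result}

Let $d\in\{2,3\}$ and $b>0$. Our only assumption concerns the mass ratio:
\begin{enumerate}[label=(M)]
\item\label{M} $m\geq m_d$, where $m_2:=1$ and $m_3:=5/7$.
\end{enumerate}

We work in momentum space at total momentum zero. Write $\bk=(k_1,\dots,k_N)$ for the momenta of the fermions, and $\hat\bk_i$ for the same list with $k_i$ omitted.
Lists of $N-1$ and $N-2$ momenta are denoted by $K$ and $K'$, and $\Sigma K$ is the sum of the entries of $K$. The kinetic energy is
\[
h(\bk):=|\Sigma\bk|^2+m|\bk|^2 .
\]
For $a,\mu>0$ put
\[
\ell_b(a):=\begin{cases}\dfrac{\pi}{1+m}\log\dfrac ab&(d=2),\\[3mm]\dfrac{2\pi^2}{(1+m)^{3/2}}\big(\sqrt a-\sqrt b\,\big)&(d=3),\end{cases}
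\qquad
L_\mu(P,K):=\ell_b\Big(\frac{m|P|^2}{1+m}+m|K|^2+\mu\Big).
\]
The space $\cD$ of \emph{charges} consists of the antisymmetric functions $\eta$ on $\R^{d(N-1)}$ with
\[
\|\eta\|_{\cD}^2:=\int\big(1+L_b(-\Sigma K,K)\big)|\eta(K)|^2\,dK<\infty .
\]
For $N=1$ a charge is a complex number. To a charge we associate
\[
(\cG_\mu\eta)(\bk):=\frac1{h(\bk)+\mu}\,\frac1{\sqrt N}\sum_{i=1}^N(-1)^{i+1}\eta(\hat\bk_i)
\]
and
\begin{equation}\label{Phi}
\Phi_\mu(\eta):=\int L_\mu(-\Sigma K,K)|\eta(K)|^2\,dK+(N-1)\int\frac{\overline{\eta(k,K')}\,\eta(k',K')}{h(k,k',K')+\mu}\,dk\,dk'\,dK' .
\end{equation}
The energy form $\cF_N$ is defined on all $\psi=\varphi+\cG_\mu\eta$, where $\eta\in\cD$ and $\varphi$ is antisymmetric with $\int(h+1)|\varphi|^2<\infty$, by
\begin{equation}\label{F}
\cF_N(\psi):=\int(h+\mu)|\varphi|^2\,d\bk-\mu\|\psi\|_2^2+\Phi_\mu(\eta).
\end{equation}

Up to the choice of units, this is the model of \cite{DFT,CDFMT,MS,GL}. We use two standard facts about it; see \cite[Sections 2.1 and 3]{MS} for $d=3$ and \cite{DFT,GL} for $d=2$.
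\begin{itemize}
\item The charge $\eta$ is determined by $\psi$, and $\eta$, $\cF_N$ and the domain $D(\cF_N)$ do not depend on $\mu>0$.
\item For fixed $N$, $m$ and $\mu$, the form $\Phi_\mu$ is continuous on $\cD$.
\end{itemize}
We consider the minimizing problem
\begin{equation}\label{minpro}
e_N:=\inf\big\{\cF_N(\psi)\ \big|\ \psi\in D(\cF_N),\ \|\psi\|_2=1\big\}.
\end{equation}
For $N=1$, taking $\mu=b$ in \eqref{F} shows that $e_1=-b$, attained by a multiple of $\cG_b1$.
Our first result determines $e_N$ in general.

\begin{theorem}\label{thm:energy}
Assume {\rm\ref{M}}. Then $e_N=-b$ for every $N\geq1$.
\end{theorem}

The second result concerns the threshold itself.

\begin{theorem}\label{thm:threshold}
Assume {\rm\ref{M}}. There is a continuous function $\tau\colon\R^d\to[0,\infty)$, independent of $N$ and vanishing only at the origin, such that for $N\geq2$ and all $\psi=\varphi+\cG_b\eta\in D(\cF_N)$,
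\begin{equation}\label{rem}
\cF_N(\psi)+b\|\psi\|_2^2\geq\int(h+b)|\varphi|^2\,d\bk+\int\tau(-\Sigma K)|\eta(K)|^2\,dK .
\end{equation}
In particular, \eqref{minpro} has no minimizer when $N\geq2$.
\end{theorem}

If the inequality in \ref{M} is strict, the charge form also controls the momenta of the unpaired fermions, with an explicit constant.

\begin{theorem}\label{thm:coercive}
Let $m>m_d$ and $N\geq2$. Then for all $\eta\in\cD$,
\begin{equation}\label{coer}
\Phi_b(\eta)\geq\frac{m-m_d}{1+m}\int\ell_b\big((1+m)|K|^2+b\big)|\eta(K)|^2\,dK,
\end{equation}
and the form $\cF_N$ is closed.
\end{theorem}

\begin{remark}
In $d=2$ the form is closed for all $m$ \cite{DFT}. In $d=3$ closedness was shown in \cite{MS} under the condition $\Lambda(m)<1$, which at $m=1$ is checked numerically; Theorem \ref{thm:coercive} gives an analytic proof.
For equal masses, in both dimensions, $\cF_N$ thus defines a self--adjoint Hamiltonian. Its spectrum begins at $-b$, and for $N\geq2$ it has no eigenvalue in $(-\infty,-b]$.
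\end{remark}

\begin{remark}
We do not expect the values $m_d$ to be optimal; the trimer thresholds quoted above are considerably smaller.
Our argument also relies on there being a single impurity. Whether $N+M$ fermions of equal mass have energy $-\min\{N,M\}\,b$ for $N>M\geq2$ is not decided here.
\end{remark}

We close the introduction with the ideas of the proofs. The task is to show $\Phi_b\geq0$.
The exchange term in \eqref{Phi} has no sign and carries the factor $N-1$, while the diagonal term vanishes at $K=0$.
In \cite{MS,GL} the negative part of the exchange term is controlled by the kinetic energy of the unpaired fermions through a Schur test.
We estimate the resolvent $(h+b)^{-1}$ from above \emph{before} expanding the antisymmetrization, in such a way that the only exchange term left has the good sign.

Let $k$ and $l$ be the momenta of the interacting fermion and of the impurity.
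We split the source of $\cG_b\eta$ into two parts, with weights $\alpha(k,l)+\beta(k,l)=1$.
The first part is paid for by the kinetic energy of the fermions and the second by $|l|^2+b$. This is the variational inequality for parallel sums \cite{AD}.
We choose $\beta$ as a superposition of products $\lambda(l)f(k)g(k+l)$, because each such product has a non--negative exchange term.
Positivity of exchange terms with product kernels is also used in \cite{MS,GL}, and is related to Erdahl's three--index conditions for reduced density matrices \cite{Er}.

The difficulty is to find a $\beta$ of this kind that loses nothing for a dimer at rest, and loses less than the kinetic energy of the dimer when it moves.
What is left over is the function $\tau$. Its integrand has no sign, and we treat it by comparing a function that changes sign once against a monotone weight.
This is a form of Chebyshev's integral inequality. Ikoma and My\'sliwy \cite[Section 5.2]{IM} use the same comparison to exclude a minimizer of the planar Hartree functional at the critical coupling.

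\section{Preliminaries}

From now on $N\geq2$. If $u(k,K)$ is a function on $\R^d\times\R^{d(N-1)}$ that is antisymmetric in $K$, we set
\[
(Ju)(\bk):=\frac1{\sqrt N}\sum_{i=1}^N(-1)^{i+1}u(k_i,\hat\bk_i).
\]
For a bounded weight $w\geq0$ that is symmetric in $k_1,\dots,k_N$, the \emph{exchange term} of $u$ is
\[
X_w(u):=(N-1)\int w(k,k',K')\,\overline{u(k',k,K')}\,u(k,k',K')\,dk\,dk'\,dK' .
\]

\begin{lemma}\label{l:J}
For such $u\in L^2$ and $w$,
\begin{align}
\int w|Ju|^2\,d\bk&=\int w|u|^2\,d\bk-X_w(u),\label{J1}\\
\int\frac{|Ju|^2}{|\bk|^2}\,d\bk&\leq\int\frac{|u(k,K)|^2}{|k|^2}\,dk\,dK .\label{J2}
\end{align}
\end{lemma}

\begin{proof}
Since $wJu$ is antisymmetric, the left side of \eqref{J1} equals $\sqrt N\int w\,\overline u\,Ju$.
The term $i=1$ gives $\int w|u|^2$. By the antisymmetry of $u$ in $K$, each of the other $N-1$ terms equals the one with $i=2$. This proves \eqref{J1}.
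For \eqref{J2}, integrate the Cauchy--Schwarz inequality
\[
\frac{|(Ju)(\bk)|^2}{|\bk|^2}\leq\frac1N\sum_{i=1}^N\frac{|u(k_i,\hat\bk_i)|^2}{|k_i|^2}.\qedhere
\]
\end{proof}

It is convenient to release the constraint on the total momentum.
Let $\cC$ be the space of continuous, compactly supported functions $\xi(P,K)$ on $\R^d\times\R^{d(N-1)}$ that are antisymmetric in $K$.
The variable $P$ is the momentum of the interacting pair.
We write $R_\xi$ for the radius of a ball centered at the origin that contains the support of $\xi$, and for $l\in\R^d$ we put
\[
\xi_l(k,K):=\xi(k+l,K).
\]
The integrand of $X_w(\xi_l)$ vanishes unless $|k'|\leq R_\xi$ and $|k'+l|\leq R_\xi$. Hence it vanishes identically for $|l|>2R_\xi$.

The next lemma is the place where the Fermi statistics give a favorable sign.

\begin{lemma}\label{l:exchange}
Let $\zeta\in\cC$, let $f\colon\R^d\to\R$ be continuous, and set $u_l(k,K):=f(k)\zeta(k+l,K)$. Then for $R>2R_\zeta$,
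\[
\int_{|l|<R}\|Ju_l\|_2^2\,dl\leq\int_{|l|<R}\|u_l\|_2^2\,dl .
\]
\end{lemma}

\begin{proof}
By \eqref{J1}, the right side minus the left side is $\int_{|l|<R}X_1(u_l)\,dl$.
As just observed, the integration may be extended to all $l\in\R^d$.
Substituting $Q=k+k'+l$, we find
\[
\int_{\R^d}X_1(u_l)\,dl=(N-1)\int\Big|\int f(k)\,\zeta(Q-k,k,K')\,dk\Big|^2dQ\,dK'\geq0 .\qedhere
\]
\end{proof}

We shall need to move the center of a large ball. Suppose that $F$ is locally integrable and $F(k)=c_0|k|^{-2}+O(|k|^{-3})$ at infinity.
The sets $B_R(c)\setminus B_R(0)$ and $B_R(0)\setminus B_R(c)$ have the same volume, which is $O(R^{d-1})$, and on both $F=c_0R^{-2}+O(R^{-3})$. Therefore
\begin{equation}\label{shift}
\int_{B_R(c)}F\,dk-\int_{B_R(0)}F\,dk=O(R^{d-4})\to0\qquad(R\to\infty),
\end{equation}
uniformly for bounded $c$. Together with a radial integration this gives
\begin{equation}\label{ell}
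\lim_{R\to\infty}\int_{|l|<R}\Big(\frac1{(1+m)|l|^2+b}-\frac1{(1+m)|l-c|^2+a}\Big)dl=\ell_b(a),
\end{equation}
locally uniformly in $c\in\R^d$ and $a>0$.

The counterpart of $\Phi_b$ on $\cC$ is
\[
\Gamma_{m,b}(\xi):=\int L_b(P,K)|\xi(P,K)|^2\,dP\,dK+\int_{\R^d}X_{w_l}(\xi_l)\,dl,\qquad w_l(\bk):=\frac1{|l|^2+m|\bk|^2+b}.
\]

\begin{lemma}\label{l:cutoff}
For $\xi\in\cC$,
\begin{equation}\label{cutoff}
\Gamma_{m,b}(\xi)=\lim_{R\to\infty}\int_{|l|<R}\Big(\frac{\|\xi\|_2^2}{(1+m)|l|^2+b}-\int\frac{|J\xi_l|^2}{|l|^2+m|\bk|^2+b}\,d\bk\Big)dl .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{J1} with $w=w_l$. For $R>2R_\xi$ the exchange terms give the second term of $\Gamma_{m,b}$.
In the direct term substitute $k=P-l$, and note that
\[
|l|^2+m|P-l|^2=(1+m)\Big|l-\frac{mP}{1+m}\Big|^2+\frac{m|P|^2}{1+m}.
\]
The claim now follows from \eqref{ell}.
\end{proof}

Lower bounds on $\Gamma_{m,b}$ carry over to total momentum zero.

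\begin{lemma}\label{l:fiber}
Let $V(P,K)\geq0$ be continuous, and suppose that $\Gamma_{m,b}(\xi)\geq\int V|\xi|^2$ for all $\xi\in\cC$. Then
\[
\Phi_b(\eta)\geq\int V(-\Sigma K,K)|\eta(K)|^2\,dK\qquad\text{for all }\eta\in\cD .
\]
\end{lemma}

\begin{proof}
First let $\eta$ be continuous with compact support. Choose $\chi_n\in C_c(\R^d)$ supported in $B_{1/n}(0)$ with $\|\chi_n\|_2=1$, and put $\xi^{(n)}(P,K):=\chi_n(P+\Sigma K)\eta(K)$.
Taking the total momentum $q$ as a variable of integration, we get
\[
\Gamma_{m,b}(\xi^{(n)})=\int|\chi_n(q)|^2\,\Phi^q(\eta)\,dq .
\]
Here $\Phi^q$ is obtained from \eqref{Phi} with $\mu=b$ upon replacing $-\Sigma K$ by $q-\Sigma K$ and $h(\bk)$ by $|q-\Sigma\bk|^2+m|\bk|^2$.
Since $\Phi^q(\eta)$ is continuous in $q$, the left side tends to $\Phi_b(\eta)$.
In the same way $\int V|\xi^{(n)}|^2\to\int V(-\Sigma K,K)|\eta|^2$.
Such $\eta$ are dense in $\cD$, so the general case follows from the continuity of $\Phi_b$ and Fatou's lemma.
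\end{proof}

\section{Reduction to a two--body integral}\label{sec:red}

A unitary dilation of all momenta turns $\Gamma_{m,b}$ into $b^{d/2-1}\Gamma_{m,1}$. In this section and the next we therefore take $b=1$. Put
\[
E_k:=|k|^2+1,\qquad\omega_k:=E_k+m|k|^2,
\]
and, for $k,P\in\R^d$,
\begin{equation}\label{W}
D:=E_k+|P|^2,\qquad z:=\frac{k\cdot P}{D-k\cdot P},\qquad
W(k,P):=\frac{E_k}{\omega_k^2}\Big(\frac{|P|^2}{D}-2z-\frac{E_kz^2}{m|k|^2}\Big).
\end{equation}
Since $|k\cdot P|<D/2$, we have $|z|\leq2|k||P|/D$. Consequently, uniformly for bounded $P$,
\begin{equation}\label{Wasy}
W(k,P)=-\frac{2E_k\,k\cdot P}{\omega_k^2D}+O(E_k^{-2}).
\end{equation}
The first term is odd in $k$ and is $O(E_k^{-3/2})$. Hence the limit
\begin{equation}\label{tau}
\tau(P):=\lim_{R\to\infty}\int_{|k|<R}W(k,P)\,dk
\end{equation}
exists locally uniformly and defines a continuous function with $\tau(0)=0$.

\begin{proposition}\label{p:red}
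For all $m>0$, $N\geq2$ and $\xi\in\cC$,
\[
\Gamma_{m,1}(\xi)\geq\int\tau(P)|\xi(P,K)|^2\,dP\,dK .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the weights.} For $t>0$ let
\[
\lambda_t(l):=\sqrt2\,E_l\,e^{-tE_l},\qquad f_t(k):=\frac{\lambda_t(k)}{\omega_k},\qquad g_t(P):=e^{-t|P|^2}.
\]
Throughout the proof $P=k+l$. Define
\begin{equation}\label{beta}
\beta(k,l):=\int_0^\infty\lambda_t(l)f_t(k)g_t(P)\,dt=\frac{2E_kE_l}{\omega_k(E_k+E_l+|P|^2)},\qquad\alpha:=1-\beta,
\end{equation}
and note that
\begin{equation}\label{norms}
\int_0^\infty\lambda_t(l)^2\,dt=E_l,\qquad\kappa(k,l):=\int_0^\infty f_t(k)^2g_t(P)^2\,dt=\frac{E_k^2}{\omega_k^2D}.
\end{equation}
We have $E_l=D-2k\cdot P$ and $E_k+E_l+|P|^2=2(D-k\cdot P)$. Thus
\[
\beta=\frac{E_k(1-z)}{\omega_k},\qquad\alpha=\frac{m|k|^2+E_kz}{\omega_k},
\]
and expanding the square gives
\begin{equation}\label{ident}
\frac{\alpha^2}{m|k|^2}+\kappa
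=\frac1{\omega_k^2}\Big(m|k|^2+2E_kz+\frac{E_k^2z^2}{m|k|^2}+\frac{E_k^2}{D}\Big)
=\frac1{\omega_k}-W(k,P).
\end{equation}

\emph{Step 2: splitting the source.} Fix $l$, and regard $\alpha$ and $\beta$ as functions of the first variable of $\xi_l$. Then $J\xi_l=J(\alpha\xi_l)+J(\beta\xi_l)$.
For $a_1,a_2>0$ and complex $v_1,v_2$,
\begin{equation}\label{parallel}
\frac{|v_1+v_2|^2}{a_1+a_2}\leq\frac{|v_1|^2}{a_1}+\frac{|v_2|^2}{a_2}.
\end{equation}
We use this with $a_1=m|\bk|^2$ and $a_2=E_l$, and then apply \eqref{J2}. The result is
\begin{equation}\label{split}
\int\frac{|J\xi_l|^2}{E_l+m|\bk|^2}\,d\bk\leq\int\frac{\alpha^2}{m|k|^2}|\xi_l|^2\,dk\,dK+\frac{\|J(\beta\xi_l)\|_2^2}{E_l}.
\end{equation}

\emph{Step 3: the second part.} Let $u_{t,l}(k,K):=f_t(k)\,g_t(k+l)\,\xi(k+l,K)$. By \eqref{beta},
\[
J(\beta\xi_l)=\int_0^\infty\lambda_t(l)\,Ju_{t,l}\,dt .
\]
The Cauchy--Schwarz inequality in $t$ and \eqref{norms} give
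\[
\frac{\|J(\beta\xi_l)\|_2^2}{E_l}\leq\int_0^\infty\|Ju_{t,l}\|_2^2\,dt .
\]
Integrate over $|l|<R$, where $R>2R_\xi$. For each $t$, Lemma \ref{l:exchange} applies with $f=f_t$ and $\zeta=g_t\xi$. By Tonelli's theorem and \eqref{norms},
\begin{equation}\label{second}
\int_{|l|<R}\frac{\|J(\beta\xi_l)\|_2^2}{E_l}\,dl\leq\int_{|l|<R}\int\kappa\,|\xi_l|^2\,dk\,dK\,dl .
\end{equation}

\emph{Step 4: removing the cutoff.} Insert \eqref{split}, \eqref{second} and \eqref{ident} into \eqref{cutoff}.
The integral over $|l|<R$ in \eqref{cutoff} is then at least $\int\tau_R(P)|\xi(P,K)|^2\,dP\,dK$, where
\[
\tau_R(P):=\int_{B_R(0)}\frac{dl}{\omega_l}-\int_{B_R(P)}\Big(\frac1{\omega_k}-W(k,P)\Big)dk .
\]
By \eqref{Wasy} and \eqref{shift}, replacing $B_R(P)$ by $B_R(0)$ produces an error that tends to zero uniformly for $|P|\leq R_\xi$.
Hence $\tau_R\to\tau$ uniformly on this ball, and the proposition follows.
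\end{proof}

\section{Positivity of the two--body integral}

The particle number has now disappeared from the problem, and it remains to determine the sign of $\tau$.

\begin{proposition}\label{p:tau}
Assume {\rm\ref{M}}. Then $\tau(P)>0$ for every $P\neq0$.
\end{proposition}

Fix $P\neq0$. We first average $W$ over the directions of $k$. Let
\[
s:=|k|^2,\qquad p:=|P|^2,\qquad y:=\frac{sp}{D^2}\in[0,\tfrac14).
\]
With $v=k\cdot P/D$ we have $z=\sum_{j\geq1}v^j$ and $z^2=\sum_{j\geq2}(j-1)v^j$.
Odd powers of $v$ average to zero, and $v^{2n}$ averages to $c_ny^n$, where
\[
c_n=4^{-n}\binom{2n}n\quad(d=2),\qquad c_n=\frac1{2n+1}\quad(d=3).
\]
The averages of $2z$ and $z^2$ are therefore $yA(y)$ and $yC(y)$, with
\[
A(y):=\sum_{n\geq1}2c_ny^{n-1},\qquad C(y):=\sum_{n\geq1}(2n-1)c_ny^{n-1}.
\]
Both functions are positive, increasing and convex on $[0,1/4]$. The average of $W$ equals
\[
\frac{E_kD}{\omega_k^2}\,\frac p{D^2}\Big(1-\frac sDA(y)-\frac{E_k}{mD}C(y)\Big).
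\]

Next we introduce
\[
\theta:=\frac sD\in(0,1),\qquad\sigma:=\frac p{1+p}\in(0,1).
\]
Then
\[
s=\frac{(1+p)\theta}{1-\theta},\qquad\frac{p\,ds}{D^2}=\sigma\,d\theta,\qquad\frac{E_k}D=1-\sigma(1-\theta),\qquad y=\sigma\theta(1-\theta).
\]
As $dk$ is proportional to $s^{d/2-1}ds$ on radial functions, there is a constant $c(P)>0$ such that
\begin{equation}\label{tauint}
\tau(P)=c(P)\int_0^1\rho(\theta)\big(1-Z_m(\theta)\big)\,d\nu_d(\theta),
\end{equation}
where
\[
Z_m(\theta):=\theta A(y)+\frac{1-\sigma(1-\theta)}m\,C(y),\qquad
\rho:=\frac{s+1}{(1+m)s+1}\cdot\frac{s+1+p}{(1+m)s+1},
\]
and $\nu_d$ are the probability measures
\[
d\nu_2=d\theta,\qquad d\nu_3=\frac2\pi\sqrt{\frac\theta{1-\theta}}\,d\theta .
\]
Both factors of $\rho$ are bounded, positive and strictly decreasing in $s$, hence in $\theta$. The following comparison allows us to discard this weight.

\begin{lemma}\label{l:sign}
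Let $F$ be continuous on $[0,1]$. Suppose that for some $\theta_*\in(0,1)$ we have $F>0$ on $(0,\theta_*)$ and $F\leq0$ on $(\theta_*,1)$, and that $\int F\,d\nu_d\geq0$. Then $\int\rho F\,d\nu_d>0$.
\end{lemma}

\begin{proof}
Write
\[
\int\rho F\,d\nu_d=\int\big(\rho-\rho(\theta_*)\big)F\,d\nu_d+\rho(\theta_*)\int F\,d\nu_d .
\]
The last term is non--negative. The first integrand is non--negative everywhere and positive on $(0,\theta_*)$.
\end{proof}

\subsection{The case $d=2$}

\begin{proof}[Proof of Proposition \ref{p:tau} for $d=2$]
Since $Z_m\leq Z_1$ for $m\geq1$, it suffices to check that $F=1-Z_1$ satisfies the hypotheses of Lemma \ref{l:sign}.

We begin with the sign. On $[0,1/2]$ both $y$ and $1-\sigma(1-\theta)$ increase with $\theta$, so $Z_1$ is strictly increasing there. Moreover, $Z_1(0)=(1-\sigma)/2<1$.
For $\theta\in[1/2,1)$ put $r:=\sigma(1-\theta)\in(0,1/2]$, so that $y=r\theta\geq r/2$.
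The first terms of the two series give $A(y)\geq1+\frac34y+\frac58y^2$ and $C(y)\geq\frac12+\frac98y$. Therefore
\[
Z_1(\theta)\geq\frac12\Big(1+\frac{3r}8+\frac{5r^2}{32}\Big)+(1-r)\Big(\frac12+\frac{9r}{16}\Big)=1+\frac r4-\frac{31r^2}{64}>1 .
\]
Hence $F$ changes sign exactly once, from positive to negative.

The mean of $Z_1$ can be computed exactly. For $n\geq1$,
\[
\int_0^1\theta\,y^{n-1}\,d\theta=\int_0^1(1-\theta)\,y^{n-1}\,d\theta=\sigma^{n-1}\frac{n!\,(n-1)!}{(2n)!}=\frac{\sigma^{n-1}}{n\,4^nc_n}.
\]
Integrating term by term, we obtain
\[
\begin{aligned}
\int_0^1Z_1\,d\theta
&=\sum_{n\geq1}\frac{\sigma^{n-1}}{n\,4^n}\big(2+(2n-1)(2-\sigma)\big)
=\sum_{n\geq1}\frac{\sigma^{n-1}}{4^n}\Big(4-2\sigma+\frac\sigma n\Big)\\
&=1-\frac\sigma{4-\sigma}+\log\Big(1+\frac\sigma{4-\sigma}\Big)\leq1 .
\end{aligned}
\]
Thus $\int F\,d\nu_2\geq0$, and \eqref{tauint} yields $\tau(P)>0$.
\end{proof}

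\subsection{The case $d=3$}

\begin{proof}[Proof of Proposition \ref{p:tau} for $d=3$]
Here $A(0)=2/3$, $C(0)=1/3$ and $A(y)+C(y)=(1-y)^{-1}$.
From $\sum_{n\geq0}4^{-n}/(2n+1)=\log3$ and $1.0986<\log3<1.0987$ we get
\[
A(\tfrac14)=8(\log3-1)<\tfrac23+\tfrac18,\qquad C(\tfrac14)=\tfrac43-8(\log3-1)<\tfrac13+\tfrac3{14}.
\]
By convexity, $A(y)\leq\frac23+\frac12y$ and $C(y)\leq\frac13+\frac67y$ on $[0,1/4]$. For $m\geq5/7$ it follows that
\[
Z_m(\theta)\leq\widetilde Z(\theta):=\theta\Big(\frac23+\frac y2\Big)+\big(1-\sigma(1-\theta)\big)\Big(\frac7{15}+\frac{6y}5\Big),\qquad y=\sigma\theta(1-\theta).
\]
We apply Lemma \ref{l:sign} to $F=1-\widetilde Z$.

The function $F$ is a cubic polynomial in $\theta$ with positive leading coefficient, and
\[
F(0)=1-\tfrac7{15}(1-\sigma)>0,\qquad F(1)=-\tfrac2{15}<0 .
\]
It therefore has a zero in each of the intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, and no others. This is the required sign condition.

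With respect to $\nu_3$, the functions $\theta$, $\theta(1-\theta)$, $\theta^2(1-\theta)$ and $\theta(1-\theta)^2$ have means $\frac34$, $\frac18$, $\frac5{64}$ and $\frac3{64}$. Hence
\[
\begin{aligned}
\int_0^1\widetilde Z\,d\nu_3
&=\frac12+\frac{5\sigma}{128}+\frac7{15}\Big(1-\frac\sigma4\Big)+\frac65\Big(\frac\sigma8-\frac{3\sigma^2}{64}\Big)
=\frac{29}{30}+\frac{139\,\sigma}{1920}-\frac{9\sigma^2}{160}\\
&\leq\frac{29}{30}+\frac{3\sigma}{40}-\frac{9\sigma^2}{160}
=\frac{119}{120}-\frac{(3\sigma-2)^2}{160}<1 .
\end{aligned}
\]
Thus $\int F\,d\nu_3>0$, and \eqref{tauint} again yields $\tau(P)>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:energy} and \ref{thm:threshold}}

\subsection{The lower bound}

We return to general $b>0$ and replace $\tau(P)$ by $b^{d/2-1}\tau(P/\sqrt b)$, keeping the same symbol.
By Proposition \ref{p:tau}, this function is positive away from the origin. By Proposition \ref{p:red} and scaling,
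\begin{equation}\label{Gpos}
\Gamma_{m,b}(\xi)\geq\int\tau(P)|\xi(P,K)|^2\,dP\,dK\geq0\qquad\text{for all }\xi\in\cC,\ m\geq m_d,\ b>0 .
\end{equation}
Lemma \ref{l:fiber} gives $\Phi_b(\eta)\geq\int\tau(-\Sigma K)|\eta|^2$ on $\cD$.
Inserting this into \eqref{F} with $\mu=b$ proves \eqref{rem}. In particular, $e_N\geq-b$.

\subsection{The upper bound}

Fix $\mu\in(0,b)$ and a continuous, compactly supported, antisymmetric $\eta$ with $\|\eta\|_2=1$.
Let $\eta_\varepsilon(K):=\varepsilon^{-d(N-1)/2}\eta(K/\varepsilon)$.
As $\varepsilon\to0$, the first term of $\Phi_\mu(\eta_\varepsilon)$ tends to $\ell_b(\mu)<0$. The second is bounded in absolute value by
\[
\frac{(N-1)\,\varepsilon^d}\mu\int\Big(\int|\eta(k,K')|\,dk\Big)^2dK',
\]
which tends to zero. For small $\varepsilon$, the function $\psi=\cG_\mu\eta_\varepsilon$ thus satisfies
\[
\cF_N(\psi)=-\mu\|\psi\|_2^2+\Phi_\mu(\eta_\varepsilon)<-\mu\|\psi\|_2^2 .
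\]
Letting $\mu\uparrow b$ gives $e_N\leq-b$, which completes the proof of Theorem \ref{thm:energy}. \qed

\subsection{Non--existence of minimizers}

Suppose that $\psi=\varphi+\cG_b\eta$ satisfies $\cF_N(\psi)=-b\|\psi\|_2^2$. Then both terms on the right side of \eqref{rem} vanish.
The first gives $\varphi=0$. The second gives $\eta=0$ almost everywhere outside the set $\{\Sigma K=0\}$, and this set has measure zero because $N\geq2$.
Hence $\psi=0$, and Theorem \ref{thm:threshold} is proved. \qed

\section{Proof of Theorem \ref{thm:coercive}}

We compare the system with a mixture of the one with mass ratio $m_d$ and one with an infinitely heavy impurity.
Put $\gamma:=(1+m_d)/(1+m)\in(0,1)$ and $h_\infty(\bk):=(1+m)|\bk|^2+b$. Then
\[
|l|^2+m|\bk|^2+b=\big(|l|^2+m_d|\bk|^2+\gamma b\big)+(1-\gamma)h_\infty(\bk).
\]
By \eqref{parallel} with $v_1=\gamma$ and $v_2=1-\gamma$,
\[
\frac1{|l|^2+m|\bk|^2+b}\leq\frac{\gamma^2}{|l|^2+m_d|\bk|^2+\gamma b}+\frac{1-\gamma}{h_\infty(\bk)} .
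\]
For the counterterm in \eqref{cutoff} the corresponding relation is an identity:
\[
\frac1{(1+m)|l|^2+b}=\frac{\gamma^2}{(1+m_d)|l|^2+\gamma b}+\frac{1-\gamma}{(1+m)|l|^2+b}.
\]

Let $\xi\in\cC$ and $R>2R_\xi$. Write $h_\infty^{-1}=\int_0^\infty e^{-th_\infty}dt$ and apply Lemma \ref{l:exchange} with
\[
f(k)=e^{-t(1+m)|k|^2/2},\qquad\zeta(P,K)=e^{-t((1+m)|K|^2+b)/2}\,\xi(P,K).
\]
For this choice $Ju_l=e^{-th_\infty/2}J\xi_l$, and so
\[
\int_{|l|<R}\int\frac{|J\xi_l|^2}{h_\infty}\,d\bk\,dl\leq\int_{|l|<R}\int\frac{|\xi_l|^2}{h_\infty}\,d\bk\,dl .
\]
We insert these relations into \eqref{cutoff} and let $R\to\infty$, using \eqref{ell} with $c=P$. This gives
\[
\Gamma_{m,b}(\xi)\geq\gamma^2\,\Gamma_{m_d,\gamma b}(\xi)+(1-\gamma)\int\ell_b\big((1+m)|K|^2+b\big)|\xi(P,K)|^2\,dP\,dK .
\]
The first term is non--negative by \eqref{Gpos}. Since $1-\gamma=(m-m_d)/(1+m)$, Lemma \ref{l:fiber} yields \eqref{coer}.

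It remains to prove closedness. Fix $\mu>b$. Because $\ell_b(a)=\ell_\mu(a)+\ell_b(\mu)$, the bound \eqref{coer} with $\mu$ in place of $b$ shows that
\[
\Phi_\mu(\eta)\geq\int\Big(\ell_b(\mu)+(1-\gamma)\,\ell_\mu\big((1+m)|K|^2+\mu\big)\Big)|\eta(K)|^2\,dK\geq c\,\|\eta\|_{\cD}^2,
\]
with $c>0$ depending on $N$. As $\Phi_\mu$ is also continuous on $\cD$, the quantity $\cF_N(\psi)+\mu\|\psi\|_2^2$ is comparable to
\[
\int(h+\mu)|\varphi|^2\,d\bk+\|\eta\|_{\cD}^2 .
\]
This is the square of a complete norm on $D(\cF_N)$.
It dominates a multiple of $\|\psi\|_2^2$, since $\int_{\R^d}(m|k|^2+\mu)^{-2}dk<\infty$ implies that $\cG_\mu$ is bounded in the $L^2$ norms.
Hence $\cF_N$ is closed. \qed

\end{document}
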